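\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{MainThm}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathfrak s}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\V}{\mathcal V}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[A Short Proof of Donaldson's Intersection Formula]{A Short Proof of Donaldson's Intersection Formula for the Seiberg-Witten Invariants of $3$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Nguyen: the monopoles on a $3$-manifold with at least two cylindrical ends form a compact oriented immersed Lagrangian in a product of vortex moduli spaces, and an intersection number of this Lagrangian computes Seiberg-Witten invariants of closed $3$-manifolds. The analysis rests on a linear equation for one component of the spinor. The signs come from a complex structure that appears when a fixed Hodge operator is added to the linearized equations.
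\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Donaldson \cite{Don99} proposed to compute the Seiberg-Witten invariants of a closed $3$-manifold by cutting it along a surface. The monopoles on the cut manifold should form a Lagrangian in a product of vortex moduli spaces, and the invariant should be the intersection number of this Lagrangian with the graph of the gluing map. This picture underlies his derivation of the Meng-Taubes formula \cite{MT} and Mark's work on torsion \cite{Mark}. It was established by Nguyen \cite{N}, whose two main theorems we prove here by a shorter route.

Let $W$ be a compact connected oriented Riemannian $3$-manifold whose metric is a product near the boundary $\Sigma_1\sqcup\dots\sqcup\Sigma_n$. Attach cylindrical ends to obtain $W^*$, and fix a spin$^c$ structure $\s$. Call a real coclosed $1$-form $\eta$ \emph{admissible} if on each end it equals $\eta^0dt$, with $\eta^0$ independent of $t$, and each \emph{flux}
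\[
\tau_j=\int_{\Sigma_j}*\eta+\pi\ip{c_1(\s)}{[\Sigma_j]}
\]
is nonzero. This is Nguyen's hypothesis that there are no reducible solutions at infinity, in our normalization. The sequence $H^2(W;\R)\to H^2(\partial W;\R)\to\R$ is exact, so the outward fluxes can be any numbers with sum zero. Admissible forms therefore exist for every $\s$ once $n\ge2$.

Fix any compact set with nonempty interior inside $W\setminus\partial W$, and let $\cP$ be the space of smooth coclosed $1$-forms supported in it. \emph{Generic} will mean belonging to an open dense subset of $\cP$.

\begin{MainThm}\label{T1}
Let $n\ge 2$ and let $\eta$ be admissible. For generic $\bar\eta\in\cP$, the moduli space $M$ of finite energy monopoles on $W^*$ with perturbation $\eta+\bar\eta$ is a smooth compact orientable manifold. The limit map
\[
\partial_\infty:M\to\V=\V(\Sigma_1)\times\dots\times\V(\Sigma_n)
\]
to the product of the vortex moduli spaces is a Lagrangian immersion.
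\end{MainThm}

The orientation we construct is canonical up to one overall sign, even when $M$ is disconnected. The proof also shows that every monopole on $W^*$ has finite energy.

Next let $Y$ be a closed connected oriented $3$-manifold with $b_1(Y)>0$, and let $\Sigma\subset Y$ be a connected nonseparating oriented surface near which the metric is a product. Cut $Y$ along $\Sigma$ to get $W$, and let $h$ be the identification of boundary components that recovers $Y$. It induces an identification of the two vortex moduli spaces, with graph $\Gamma_h$. For a spin$^c$ structure $\s_0$ on $W$, let $\Spinc(Y,\s_0)$ be the set of spin$^c$ structures on $Y$ that restrict to $\s_0$.

\begin{MainThm}\label{T2}
Let $\eta$ be a coclosed $1$-form on $Y$ which has the product form $\eta^0dt$ near $\Sigma$ and extends to an admissible form for $(W^*,\s_0)$. For generic $\bar\eta\in\cP$,
\begin{equation}\label{formula}
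\sum_{\s\in\Spinc(Y,\s_0)}SW(\s,\eta)=(\partial_\infty)_*[M]\cdot[\Gamma_h],
\end{equation}
where the overall signs, fixed by a homology orientation of $Y$ and by the orientation of $M$, are chosen compatibly.
\end{MainThm}

Nguyen's proofs pass through Morse-Bott estimates in local slices, Hilbert manifolds of monopoles on half-cylinders and on compact manifolds with boundary (the subject of the separate paper \cite{N1}), infinite-dimensional symplectic reduction, an excision argument that avoids special divisors, and the gluing of stabilized determinant lines. Four observations replace these steps.

\begin{enumerate}
\item On a cylinder the spinor has two components $(\alpha,\beta)$, and $\ddot\beta=((D^\Sigma_A)^2+|\alpha|^2)\beta$. The operator on the right is positive whenever $\alpha\not\equiv0$, even far from the vortices, and the flux keeps $\alpha$ away from zero. This gives uniform exponential decay, and hence compactness, with no hypothesis on the energy.
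\item Green's formula identifies the cokernel of the linearized equations with the kernel of $d\partial_\infty$. A regular moduli space is therefore automatically immersed.
\item After a fixed Hodge operator is added, the linearized equations are complex linear modulo compact operators. This orients $M$.
\item An explicit isomorphism, which wraps decaying tails around the neck, compares the linearizations on $W^*$ and on the stretched manifold $Y$. It is complex linear, so one estimate controls both the gluing and its signs.
\end{enumerate}

The neck stretching strategy and the complex linearity of the operator on the cylinder are taken from \cite{N}, although we use no result of \cite{N} or \cite{N1}. The closest other work is that of Lee \cite{Lee}, who obtains the Lagrangian immersion for a class of large perturbations. She also uses extended weighted spaces and the decay of $\beta$. The equation in (1) is a three-dimensional form of Witten's computation on K\"ahler surfaces \cite{Wit}, and Wang \cite{Wang} derives decay from a Bochner-type formula in a related four-dimensional problem. The linear theory behind (2) goes back to \cite{APS,CLM}, and (4) is a variant of the splicing in \cite{CLM}. Orienting an operator through its complex linear part is standard for holomorphic curves \cite{MS}. Our transversality lemma adapts an argument known for closed manifolds; see \cite{Fr}.

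Besides elliptic estimates and the implicit function theorem, we quote three results, each stated where it is first needed: the invariance of $SW$ for closed manifolds, unique continuation, and the linear Fredholm theory of cylindrical ends.

\section{The Equations and the Invariant}\label{S2}

Let $S$ be the spinor bundle. As in \cite{KM}, Clifford multiplication satisfies $\rho(e_1)\rho(e_2)\rho(e_3)=1$ for an oriented orthonormal frame. All forms and inner products are real. Put $\sigma=i\rho$, so that $D_{A+ia}=D_A+\sigma(a)$. Let $2iF_A$ be the curvature that a spin$^c$ connection $A$ induces on $\det S$, and define a $1$-form $q(\psi,\phi)$ by $\ip{q(\psi,\phi)}{a}=\ip{\sigma(a)\psi}{\phi}$. A \emph{monopole} is a zero $u=(A,\psi)$ of
\[
\cF(u)=\bigl(*F_A+\tfrac12q(\psi,\psi)-\eta,\ D_A\psi\bigr).
\]
We write $u+(a,\phi)$ for $(A+ia,\psi+\phi)$. The gauge action $e^{i\xi}u=(A-i\,d\xi,e^{i\xi}\psi)$ has derivative $G_u\xi=(-d\xi,i\xi\psi)$. One has
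\[
G_u^*\cF(u)=0,\qquad G_u^*G_u=\Delta+|\psi|^2,
\]
and at a monopole $d\cF_uG_u=0$ and $G_u^*d\cF_u=0$.

For a section $x=(y,f)$ of $E=\Lambda^1\oplus S\oplus\Lambda^0$, where $y=(a,\phi)$, set
\begin{equation}\label{Phi}
\Phi_u(x)=\bigl(\cF(u+y)+G_{u+y}f,\ G_u^*y\bigr)=\cF(u)+\cH_ux+Q(x).
\end{equation}
Here $Q(x)=(\frac12q(\phi,\phi),\,\sigma(a)\phi+if\phi,\,0)$, and
\[
\cH_ux=\bigl(*da-df+q(\psi,\phi),\ \ D_A\phi+\sigma(a)\psi+if\psi,\ \ -d^*a+\ip{i\psi}{\phi}\bigr)
\]
is the \emph{extended Hessian}, a formally self-adjoint operator of Dirac type. Zeros of $\Phi_u$ in $H^1_{\rm loc}$ are smooth. At such a zero $G_{u+y}^*G_{u+y}f=0$. So if $f\in H^1$ and $u+y$ is irreducible, then $f=0$ and $u+y$ is a monopole.

Scaling $\psi$ to zero deforms $\cH_u$ to $\cH_0\oplus D_A$, where
\[
\cH_0(a,f)=(*da-df,\,-d^*a)
\]
is the Hodge operator on $E_0=\Lambda^1\oplus\Lambda^0$. On a closed manifold $Y$, a \emph{homology orientation} is an orientation of the line $\det\cH_0$. Since $D_A$ is complex linear, it orients every $\det\cH_u$ through this deformation. When $\cH_u$ is invertible, $\det\cH_u=\R$ and the orientation is a sign. If all monopoles are irreducible and have invertible $\cH_u$, then $SW(\s,\eta)$ is the sum of these signs over their gauge classes. This integer is independent of the metric and of $\eta$ if $b_1(Y)>1$. If $b_1(Y)=1$, it depends on them only through the sign of the flux across a nonseparating surface \cite{MT,Lim}.

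We will use Aronszajn's theorem \cite{Ar}: on a connected manifold, a section $e$ that locally satisfies $|\nabla^*\nabla e|\le C(|e|+|\nabla e|)$ and vanishes on a nonempty open set is zero. It applies in particular to harmonic spinors.

\section{The Flow on a Cylinder}

Consider $\R\times\Sigma$, with $\Sigma$ connected, $\eta=\eta^0dt$, and flux $\tau\neq0$. Reversing both $t$ and the orientation of $\Sigma$ changes the sign of $\tau$, so \emph{we always direct $t$ so that $\tau>0$}. Write $\star$ for the Hodge star of $\Sigma$. Split $S=S^+\oplus S^-$ into the $\pm1$ eigenbundles of $\sigma(dt)$, and write $\psi=(\alpha,\beta)$. Then
\[
D_A=\rho(dt)(\nabla_t+D^\Sigma_A),\qquad \rho(dt)=\mp i\ \text{ on }S^\pm,\qquad D^\Sigma_{A+ic}=D^\Sigma_A+\sigma(\star c)
\]
for $c\in\Omega^1(\Sigma)$. The operator $D^\Sigma_A$ is self-adjoint and exchanges $S^+$ and $S^-$.

For a pair $z=(A,\alpha)$ on $\Sigma$, put $s(z)=D^\Sigma_A\alpha$ and $\mu(z)=\star F_A+\frac12|\alpha|^2$. The derivative $L=L_z$ of $s$ and its adjoint are
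\[
L(c,\phi^+)=D_A^\Sigma\phi^++\sigma(\star c)\alpha,\qquad L^*\beta=(-\star q(\alpha,\beta),\,D_A^\Sigma\beta).
\]
In temporal gauge the monopole equations read
\begin{equation}\label{flow}
\dot z=-L_z^*\beta,\qquad \dot\beta=-s(z),\qquad \mu(z)-\tfrac12|\beta|^2=\eta^0 .
\end{equation}

\begin{Lemma}\label{convex}
The operator $L_zL_z^*=(D_A^\Sigma)^2+|\alpha|^2$ is positive definite whenever $\alpha\not\equiv0$. Every solution of \eqref{flow} satisfies
\[
\ddot\beta=L_zL_z^*\beta,\qquad \|\alpha\|_{L^2(\Sigma)}^2=2\tau+\|\beta\|_{L^2(\Sigma)}^2 .
\]
\end{Lemma}

\begin{proof}
The map $c\mapsto\sigma(\star c)\alpha$ is $|\alpha|$ times an isometry from $T^*\Sigma$ onto $S^-$, which gives the formula for $LL^*$. An element of $\ker L^*$ is a harmonic spinor vanishing wherever $\alpha\neq0$, so it is zero. For the last two identities, differentiate the second equation of \eqref{flow} and integrate the third over $\Sigma$.
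\end{proof}

\subsection{The Vortex Operator}

A \emph{vortex} is a pair $z$ with $s(z)=0$ and $\mu(z)=\eta^0$. We identify it with the constant monopole $(z,0)$, which is irreducible because $\tau>0$. The moduli space $\V(\Sigma)$ of vortices is the symmetric product of $\Sigma$ of degree $\operatorname{genus}(\Sigma)-1-\frac12\ip{c_1(\s)}{[\Sigma]}$, and is empty if that number is negative \cite{GP,MOY}. We will not need this description.

Write a section of $E$ on the cylinder as $(c+b\,dt,\phi^++\phi^-,f)$, and put $\zeta=b+if$. Then $E=E^+\oplus E^-$, with coordinates $(c,\phi^+)$ on $E^+$ and $(\phi^-,\zeta)$ on $E^-$. Define a complex structure $I$ as $-\star$ on $c$ and as $i$ on $\phi^\pm$ and $\zeta$. Let $J=\mp I$ on $E^\pm$. Finally let $G$ be the infinitesimal gauge action on $\Sigma$ at $z$, and let $N\zeta=Gb+IGf$ be its complexification. Integration by parts gives $N^*=G^*-i\,d\mu$ and $N^*N=\Delta_\Sigma+|\alpha|^2$.

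\begin{Lemma}\label{vortex}
At a constant configuration $(z,0)$,
\[
\cH=J(\partial_t+B),\qquad B=\begin{pmatrix}0&\cD^*\\ \cD&0\end{pmatrix},\qquad \cD=(L,N^*):\Gamma(E^+)\to\Gamma(E^-),
\]
and these operators commute with $I$. If $z$ is a vortex, then $\cD$ is onto.
\end{Lemma}

\begin{proof}
The four components of $\cH x$ are
\begin{align*}
&\star(\dot c-db)-df+q(\alpha,\phi^-), && -i(\dot\phi^++D_A^\Sigma\phi^-)+\zeta\alpha,\\
&i(\dot\phi^-+D^\Sigma_A\phi^+)+\sigma(c)\alpha, && i\dot\zeta+(d\mu+iG^*)(c,\phi^+).
\end{align*}
Since $\sigma(c)\alpha=i\sigma(\star c)\alpha$, this is the stated formula, and $L$ is complex linear. So is $N$, by definition. At a vortex $LG\xi=i\xi s(z)=0$, and hence $LN=0$. Therefore $\cD\cD^*=LL^*\oplus N^*N$, which is positive.
\end{proof}

Taking $\alpha=0$ shows that $\cH_0=J(\partial_t+B_0)$ also commutes with $I$.

The operator $\cD$ is the linearization of the vortex equations in Coulomb gauge. Thus $\V(\Sigma)$ is a manifold, whose tangent space at $[v]$ is the complex vector space $K_v=\ker\cD=\ker B$. Its standard symplectic form is $\omega=\ip{I\,\cdot}{\cdot}$. The implicit function theorem gives a chart $k\mapsto[v+\nu(k)]$ on a ball in $K_v$, where $v+\nu(k)$ is a smooth vortex, $G^*\nu(k)=0$, and $\nu(k)=k+O(|k|^2)$.

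\section{Uniform Exponential Decay}

The first lemma is an interior form of the usual bound on the spinor, obtained by the method of Keller and Osserman \cite{Os}.

\begin{Lemma}\label{apriori}
Let $Z$ be a compact domain in the interior of a Riemannian $3$-manifold $Z'$. The restrictions to $Z$ of all monopoles on $Z'$ are bounded in $C^\infty$ after gauge transformations. The bounds are uniform for $\eta$ in a bounded subset of $C^\infty$.
\end{Lemma}

\begin{proof}
The Weitzenb\"ock formula gives $\Delta|\psi|^2\le C|\psi|^2-|\psi|^4$ on compact sets. Let $\varphi$ be a compactly supported cutoff function equal to $1$ near $Z$. At a positive maximum of $\varphi^2|\psi|^2$,
\[
0\le\Delta(\varphi^2|\psi|^2)=\varphi^2\Delta|\psi|^2+(\Delta\varphi^2+8|d\varphi|^2)|\psi|^2\le(C'-\varphi^2|\psi|^2)|\psi|^2 .
\]
So $\psi$, and hence $F_A$, is bounded on a slightly larger domain. On that domain choose a gauge in which $A=A_0+ia$, where $d^*a=0$, the normal component of $a$ vanishes on the boundary, and the harmonic part of $a$ lies in a fundamental domain for the period lattice. Then $a$ is bounded in $W^{1,p}$ for all finite $p$. Interior elliptic estimates, applied alternately to the two equations, bound all derivatives.
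\end{proof}

In particular $\V(\Sigma)$ is compact.

\begin{Proposition}\label{decay}
There are positive constants $\kappa,\ell_0,C_0,C_1,\dots$, depending only on the data on $\Sigma$, with the following property. Let $u$ be a monopole in temporal gauge on the product of $\Sigma$ with a half-line, or with an interval of length $\ell\ge\ell_0$. Let $r$ denote the distance to the boundary. Then there is a vortex $v$ such that
\[
|\nabla^m(u-v)|\le C_me^{-\kappa r}\qquad\text{for all $m\ge0$ and $r\ge2$,}
\]
where $\nabla$ is the connection of $v$.
\end{Proposition}

\begin{proof}
By Lemmas \ref{apriori} and \ref{convex}, the slices $z(t)$ with $r\ge1$ lie, modulo gauge, in a fixed $C^\infty$-compact set on which $\|\alpha\|^2\ge2\tau$. The least eigenvalue of $L_zL_z^*$ is continuous and positive on this set, so it is at least $2\kappa^2$ for some $\kappa>0$. Hence
\[
\frac{d^2}{dt^2}\|\beta\|^2=2\|\dot\beta\|^2+2\|L_z^*\beta\|^2\ge4\kappa^2\|\beta\|^2 .
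\]
Since $\|\beta\|$ is uniformly bounded for $r\geq 1$, the maximum principle gives $\|\beta\|\le Ce^{-\kappa r}$. (On a half-line, apply it on longer and longer intervals.)

The equation $\ddot\beta=L_zL_z^*\beta$ is linear and elliptic in $\beta$, with uniformly bounded coefficients in the local gauges of Lemma \ref{apriori}. So all covariant derivatives of $\beta$, and of $\dot z=-L_z^*\beta$, are $O(e^{-\kappa r})$. Integrating first $\dot A$ and then $\dot\alpha$, we find that $z(t)-z_*=O(e^{-\kappa r})$ with all derivatives, where $z_*$ is the limit at infinity or the value at the midpoint.

On a half-line, \eqref{flow} shows that $z_*$ is a vortex. On a finite interval it shows that $z_*$ solves the vortex equations up to $O(e^{-\kappa\ell/2})$. For large $\ell$, compactness then places $z_*$ near a vortex, so $\cD$ has a uniformly bounded right inverse at $z_*$. The implicit function theorem gives a vortex $v$ in Coulomb gauge relative to $z_*$, with $v-z_*=O(e^{-\kappa\ell/2})$ in $H^2(\Sigma)$. Elliptic regularity gives the same bound in every $C^m$.
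\end{proof}

\section{The Moduli Space of Monopoles}\label{S5}

\noindent\textbf{Notation.} With our choice of $t$, each end of $W^*$ is either \emph{outgoing}, $[0,\infty)\times\Sigma_j$, or \emph{incoming}, $(-\infty,0]\times\Sigma_j$. The symplectic form on $\V$ is $\Omega=\sum\pm\omega_j$, with the plus sign on outgoing ends. Extend $|t|$ by zero over $W$ and put $W_T=\{|t|\le T\}$. Fix a cutoff function $\chi$ of $|t|$ which is $0$ on $W$ and $1$ outside $W_1$. The Sobolev spaces with weight $e^{\delta|t|}$ are written $H^m_\delta$ and $L^2_\delta$.

Fix $\delta>0$ so small that $5\delta<\kappa$ on every end, and that neither $B_0$ nor the operator $B$ of any vortex has a nonzero eigenvalue in $[-\delta,\delta]$. This is possible because $\V$ is compact and $\dim\ker B$ is constant.

\medskip
We represent points of $M$ by monopoles $u$ in temporal gauge on the ends. By Proposition \ref{decay}, any such $u$ converges exponentially to a vortex $v$ on $\partial W$. In particular its energy $\int(\|\dot z\|^2+\|\dot\beta\|^2)\,dt$ is finite, and $\partial_\infty[u]=[v]$ is defined. Say that $u_n\to u$ \emph{strongly} if $v_n\to v$ in $C^\infty$ and $u_n-u-\chi(v_n-v)\to0$ in $H^1_\delta$. Since the decay is uniform, $C^\infty_{\rm loc}$ convergence of such monopoles implies strong convergence.

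Given any sequence of monopoles, choose gauges on $W_3$ by Lemma \ref{apriori} and make them temporal on the ends. Proposition \ref{decay} and the Arzel\`a-Ascoli theorem yield a convergent subsequence. Thus \emph{$M$ is compact}. The same argument applies when $\bar\eta$ varies in a convergent sequence.

\subsection{The Linear Theory}

We quote the following from \cite{APS,LM}; see also \cite[Chapter 3]{Don02}. Let $P$ be a formally self-adjoint elliptic operator of order $m$ on $W^*$, exponentially asymptotic to $J(\partial_t+B)$ or to $-\partial_t^2+B^2$, with $B$ self-adjoint and elliptic. If $\pm\epsilon$ are not eigenvalues of $B$, then $P:H^m_\epsilon\to L^2_\epsilon$ is Fredholm, its range is the annihilator of $\ker P\cap L^2_{-\epsilon}$, and its index is locally constant in $\epsilon$.

Let $u$ be a monopole. On the ends $N^*N$ is a summand of $B^2$, so $N^*N>\delta^2$. Hence $G_u^*G_u$ has index zero for all weights $|\epsilon|\le\delta$. It is injective on $H^2_\delta$ by integration by parts. Therefore
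\begin{equation}\label{laplace}
G_u^*G_u:H^2_\delta\to L^2_\delta\ \text{ is invertible, and }\ \ker G_u^*G_u\cap L^2_{-\delta}=0.
\end{equation}

Let $K=T_{[v]}\V$ be the sum of the spaces $\ker B$ over the ends. Define a space of sections of $E$ by
\[
X=H^1_\delta\oplus\chi K,
\]
and write $x_\infty\in K$ for the limit of $x\in X$. From now on $\cH_u$ denotes the Fredholm operator $X\to L^2_\delta$. It varies continuously in norm under strong convergence, if nearby spaces $K$ are identified by orthogonal projection. Call $u$ \emph{regular} if $\cH_u$ is onto.

\begin{Lemma}\label{lagrangian}
\textup{(i)} The space $\cH_u(H^1_\delta)$ is the annihilator of $\ker\cH_u$ in $L^2_\delta$.

\textup{(ii)} The space $\Lambda_u=\{y_\infty:y\in\ker\cH_u\}$ is Lagrangian in $K$.

\textup{(iii)} The monopole $u$ is regular if and only if $y\mapsto y_\infty$ is injective on $\ker\cH_u$.
\end{Lemma}

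\begin{proof}
If $y\in L^2_{-\delta}$ and $\cH_uy=0$, then $(\partial_t+B)y\in L^2_{\kappa-\delta}\subset L^2_\delta$ on the ends. Expansion in eigenvectors of $B$ shows that $y\in X$. This proves (i).

For $x\in X$ and $y\in\ker\cH_u$, Green's formula reads
\[
\ip{\cH_ux}{y}_{L^2}=-\Omega(x_\infty,y_\infty).
\]
A vector $k$ lies in $\Lambda_u$ exactly when $\cH_u(\chi k)\in\cH_u(H^1_\delta)$. By (i) this means $\Omega(k,\Lambda_u)=0$, which proves (ii). The same formula shows that the annihilator of $\cH_u(X)$ is $\{y\in\ker\cH_u:y_\infty=0\}$, which proves (iii).
\end{proof}

\subsection{Charts and Transversality}

For small $x\in X$ put $\hat x=x+\chi(\nu(x_\infty)-x_\infty)$, so that $u+\hat x$ is asymptotic to the vortex $v+\nu(x_\infty)$.

\begin{Lemma}\label{chart}
\textup{(i)} Let $x\in X$ be small, with zero $f$-component. There is a unique small $\xi\in H^2_\delta$ such that $e^{i\xi}(u+\hat x)=u+\hat x'$ with $G_u^*\hat x'=0$. The map $x\mapsto x'$ is smooth, fixes $0$, and preserves $x_\infty$.

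\textup{(ii)} The map $x\mapsto\Phi_u(\hat x)\in L^2_\delta$ is smooth near $0\in X$, with derivative $\cH_u$ at $0$. Its small zeros parametrize a neighborhood of $[u]$ in $M$.
\end{Lemma}

\begin{proof}
Part (i) follows from \eqref{laplace} and the implicit function theorem.

The map in (ii) takes values in $L^2_\delta$ and is smooth because $H^1\subset L^4$ and $v+\nu(k)$ is a vortex in Coulomb gauge. Its zeros are monopoles by Section \ref{S2}. Conversely, a point of $M$ near $[u]$ has a representative strongly close to $u$. A small gauge transformation, independent of $t$ on the ends, puts its limit in the form $v+\nu(k)$. Part (i) then turns it into a small zero.

Suppose a gauge transformation $g$ relates two small zeros. Then $g^{-1}\partial_tg\in H^1_\delta$, so $g$ has a limit on the ends, and this limit relates the two limiting vortices. Since $\nu$ is a chart and vortices are irreducible, the two vortices agree and the limit is $1$. Now $g^{-1}dg$ is small in $H^1_\delta$. Integrating from infinity gives $g=e^{i\xi}$ with $\xi$ small in $H^2_\delta$, and $\xi=0$ by (i).
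\end{proof}

If all monopoles are regular, these charts make $M$ a manifold. The transition maps are smooth, again by the implicit function theorem as in (i). We have $T_{[u]}M=\ker\cH_u$ and $d\partial_\infty(y)=y_\infty$.

\begin{Lemma}\label{UC}
If $y=(a,\phi,f)\in\ker\cH_u$ and $da=0$ on a nonempty open set, then $y=0$.
\end{Lemma}

\begin{proof}
Applying $G_u^*$ to $d\cF_u(a,\phi)+G_uf=0$ and using \eqref{laplace} gives $f=0$.

The set $O=\{\psi\ne0\}$ is dense by unique continuation. It also meets every connected open set $U$ in a connected set. Indeed, multiply $\psi$ by the characteristic function of one component of $O\cap U$. The result is locally Lipschitz on $U$ and solves the Dirac equation almost everywhere. It is therefore smooth, and equals $\psi$ by unique continuation.

On $O$ we can write uniquely $\phi=\sigma(e)\psi+i\xi\psi$, with $e$ a $1$-form and $\xi$ a function. Put $a'=a+d\xi$. Then $(a',\sigma(e)\psi)=(a,\phi)-G_u\xi$ lies in the kernel of $d\cF_u$, which means
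\[
*da'=-|\psi|^2e,\qquad \sigma(a'-*de)\psi+i(d^*e)\psi=2i\nabla_e\psi .
\]
The second equation expresses $a'-*de$ and $d^*e$ as smooth bundle maps applied to $e$. Together with the first, it shows that $\Delta e=*d{*}de+dd^*e$ is a first order linear operator applied to $e$. The first equation also shows that $e$ vanishes on an open set. By unique continuation $e=0$ on $O$, and then $a'=0$.

Thus $(a,\phi)=G_u\xi$ on $O$, and $a$ is closed everywhere. On any ball $U$, the function $\xi$ differs from a primitive of $-a$ by a constant, because $O\cap U$ is connected. So $\xi$ extends smoothly to $W^*$. The positivity of $N^*N$ gives $\|\xi\|_{L^2(\Sigma)}\le C\|G_u\xi\|_{L^2(\Sigma)}$ on distant slices, so $\xi\in L^2_{-\delta}$. Finally $G_u^*G_u\xi=0$, and \eqref{laplace} gives $\xi=0$.
\end{proof}

\begin{Proposition}\label{generic}
Let $\Gamma\subset\V$ be a closed submanifold. For generic $\bar\eta\in\cP$, all monopoles are regular and $\partial_\infty$ is transverse to $\Gamma$.
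\end{Proposition}

\begin{proof}
These conditions are open by compactness. To prove density, fix $\bar\eta$. The space $\cP$ contains $*db$ for all $1$-forms $b$ supported in a certain open set. By Lemma \ref{UC}, no nonzero element of $\ker\cH_u$ is orthogonal to all of these. Lemma \ref{lagrangian}(i) then gives
\[
\cH_u(H^1_\delta)+\cP'=L^2_\delta
\]
for some finite-dimensional $\cP'\subset\cP$. By compactness, one $\cP'$ serves for all monopoles whose perturbation lies in a small ball about $\bar\eta$ in $\bar\eta+\cP'$. The moduli spaces over this ball thus form a finite-dimensional manifold $\mathcal M$, on which $\partial_\infty$ is a submersion. Apply Sard's theorem to the projections from $\mathcal M$ and from $\partial_\infty^{-1}(\Gamma)$ to the ball.
\end{proof}

\subsection{Orientations}\label{Sor}

Call a real linear Fredholm operator between complex Hilbert spaces \emph{almost complex} if its antilinear part is compact. The segment joining it to its complex linear part consists of Fredholm operators, so its determinant line has a \emph{complex orientation}. This orientation has the following properties.
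\begin{enumerate}
\item[(O1)] It is continuous in norm-continuous families, and is preserved by composition with complex linear isomorphisms.
\item[(O2)] If $P=(P_1,P_2)$ with $P_2$ complex linear and onto, then $P$ and $P_1|_{\ker P_2}$ have the same kernel, cokernel, and complex orientation.
\end{enumerate}
Property (O2) holds because the segment leaves $P_2$ fixed.

The complex structure $I$ need not extend over $W$, but it does after we add a second copy of $E_0$. Let $\theta:W^*\to[0,\pi/2]$ vanish near the ends and equal $\pi/2$ on the part of $W$ outside a product collar of $\partial W$. Give $E\oplus E_0=S\oplus(E_0\oplus E_0)$ the complex structure
\begin{equation}\label{cx}
i\oplus\begin{pmatrix}I\cos\theta&-\sin\theta\\ \sin\theta&-I\cos\theta\end{pmatrix}.
\end{equation}
It commutes with gauge transformations and with the symbol of $\cH_u\oplus\cH_0$. On the ends it is $I\oplus(-I)$. By Lemma \ref{vortex}, its commutator with $\cH_u\oplus\cH_0$ is therefore a bundle map of size $O(e^{-\kappa|t|})$. Let $\cH_0$ act on $X_0=H^1_\delta\oplus\chi\ker B_0$. It follows that
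\[
\cH_u\oplus\cH_0:X\oplus X_0\to L^2_\delta
\]
is almost complex. \emph{Fix an orientation of the single line $\det\cH_0$.} It induces an orientation of every $\det\cH_u$, which is gauge invariant and continuous in $u$.

\begin{proof}[Proof of Theorem \ref{T1}]
We have seen that $M$ is compact. For generic $\bar\eta$ it is a manifold, by Lemma \ref{chart} and Proposition \ref{generic}. Lemma \ref{lagrangian} shows that $d\partial_\infty$ maps $T_{[u]}M=\ker\cH_u$ isomorphically onto the Lagrangian $\Lambda_u$. The orientations of the lines $\det\cH_u$ orient these tangent spaces continuously.
\end{proof}

\section{Closing the Neck}

We now work in the setting of Theorem \ref{T2}. One end of $W^*$ is outgoing and the other is incoming. We identify their cross-sections by $h$, so that $\Gamma_h$ is the diagonal. Choose $\bar\eta$ by Proposition \ref{generic} with $\Gamma=\Gamma_h$. Then $M^\Delta=\partial_\infty^{-1}(\Gamma_h)$ is finite.

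Let $Y_T$ be $W_T$ with the slices $t=\pm T$ identified to form a \emph{seam}. This is $Y$ with a neck of length $2T$, and $\eta+\bar\eta$ descends to it with unchanged flux. Let $M(Y_T)$ be the disjoint union of its monopole moduli spaces over $\Spinc(Y,\s_0)$. All of these monopoles are irreducible by Lemma \ref{convex}.

Fix a representative $u$ of each point of $M^\Delta$. Since vortices are irreducible, exactly one isomorphism between the spin$^c$ structures on the two ends matches the two limits of $u$. We use it to regard the limits as one vortex $v$, and to close up $\s_0$ to a spin$^c$ structure on $Y_T$. Cut off $u-v$ on $T-2\le|t|\le T-1$ to obtain $u_T$, which equals $u$ on $W_{T-2}$ and $v$ outside $W_{T-1}$. It is a configuration on both $W^*$ and $Y_T$, and
\[
\|\cF(u_T)\|_{L^2}\le Ce^{-\kappa T}.
\]
Here and below, constants are independent of $T$.

\subsection{The Linear Problem}

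For $x\in X$ with limits $x_\pm\in K_v$, put $\lambda x=x_+-x_-$, and let $X^\Delta=\ker\lambda$. Regularity and transversality say that $\cH_u:X^\Delta\to L^2_\delta$ is invertible. Define
\[
X_T=\{x\in X^\Delta:(\partial_t+B)x=0\text{ for }|t|>T\}.
\]
Given $x\in X_T$ with common limit $k$, we wrap each tail of $x-k$ across the seam. That is, on $W_T$ we set
\[
\Theta x=x+\chi\tilde x,\qquad\text{where }\ \tilde x(t)=x(t\mp2T)-k\ \text{ on the end }0\le\pm t\le T.
\]

\begin{Lemma}\label{wrap}
For large $T$ the following hold.

\textup{(i)} The operator $\cH_{u_T}:X_T\to L^2_\delta(W_T)$ has a uniformly bounded inverse.

\textup{(ii)} The map $\Theta:X_T\to H^1(Y_T)$ is an isomorphism, and the difference $\cH_{u_T}\Theta-\cH_{u_T}:X_T\to L^2_\delta(W_T)$ is compact, of norm $O(e^{-\delta T})$.

\textup{(iii)} The operator $\cH_{u_T}:H^1(Y_T)\to L^2(Y_T)$ has an inverse of norm at most $e^{2\delta T}$.
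\end{Lemma}

\begin{proof}
(i) On $X^\Delta$ we have $\cH_{u_T}\to\cH_u$ in norm. The space $X_T$ is the preimage under $\cH_{u_T}$ of the sections supported in $W_T$.

(ii) Expand in eigenvectors of $B$. A section in $H^1(W_T)$ extends to an element of $X_T$ exactly when $x(T)=k+p$ and $x(-T)=k+n$, where $k,p,n$ lie in the zero, positive and negative spectral subspaces of $H^{1/2}(\Sigma)$. The extension is unique, with tails $e^{-(t-T)B}p$ and $e^{-(t+T)B}n$. So $\Theta x$ equals $k+p+n$ on both sides of the seam, and lies in $H^1(Y_T)$. Conversely, the value of $y\in H^1(Y_T)$ on the seam determines $k,p,n$, and hence $\tilde x$. Then $y-\chi\tilde x$ is the unique preimage of $y$.

Since $(\partial_t+B)\tilde x=0$, we have
\[
|\cH_{u_T}(\chi\tilde x)|\le C(|d\chi|+|u_T-v|)\,|\tilde x|\le Ce^{-\kappa|t|}|\tilde x|.
\]
The $L^2_\delta$ norm of the left side is thus at most $C\|\tilde x\|_{L^2}\le Ce^{-\delta T}\|x\|_X$. Compactness follows from Rellich's lemma.

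(iii) By (i) and (ii), $\cH_{u_T}\Theta$ has a uniformly bounded inverse. Now use $\|\Theta x\|_{H^1}\le C\sqrt T\|x\|_X$ and the inequality $\|\cdot\|_{L^2_\delta}\le e^{\delta T}\|\cdot\|_{L^2}$ on $W_T$.
\end{proof}

\subsection{The Nonlinear Problem}

The embedding $H^1(Y_T)\subset L^4(Y_T)$ is uniform in $T$, so
\[
\|Q(x)-Q(x')\|_{L^2}\le C(\|x\|_{H^1}+\|x'\|_{H^1})\|x-x'\|_{H^1}.
\]
Since $\kappa>5\delta$, the map $x\mapsto-\cH_{u_T}^{-1}(\cF(u_T)+Q(x))$ is a contraction of the ball $\|x\|_{H^1}\le e^{-3\delta T}$ for large $T$. By \eqref{Phi}, $\Phi_{u_T}$ has exactly one zero in this ball, and it defines a monopole $w_u$ on $Y_T$. Along the segment from $u_T$ to $w_u$ the extended Hessian changes by $O(e^{-3\delta T})$ in norm, so it stays invertible.

\begin{Lemma}\label{unique}
For large $T$, any monopole $w$ on $Y_T$ with $\|w-u_T\|_{L^2}\le e^{-4\delta T}$ is gauge equivalent to $w_u$.
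\end{Lemma}

\begin{proof}
Minimize the $L^2$ norm of $x=e^{i\xi}w-u_T$ over $\xi\in H^1(Y_T)$. A minimizer exists, because a minimizing sequence is bounded in $H^1$ after adding multiples of $2\pi$. Since $\ip{i\phi}{\phi}=0$, the Euler-Lagrange equation is $G_{u_T}^*x=0$. It expresses $\Delta\xi$ as a bounded smooth function of $\xi$ and the point, so $\xi$ is smooth. Thus $\Phi_{u_T}(x)=0$.

The spinor part of $x$ is uniformly bounded by Lemma \ref{apriori}, so $|Q(x)|\le C|x|$. The elliptic estimate now gives
\[
\|x\|_{H^1}\le C(\|x\|_{L^2}+\|\cH_{u_T}x\|_{L^2})\le C(e^{-4\delta T}+e^{-\kappa T})<e^{-3\delta T}.\qedhere
\]
\end{proof}

\begin{Proposition}\label{bijection}
For large $T$, the map $[u]\mapsto[w_u]$ is a bijection from $M^\Delta$ to $M(Y_T)$.
\end{Proposition}

\begin{proof}
As $T\to\infty$, we have $w_u\to u$ in $H^1$ on compact subsets of $W^*$. If $w_u$ and $w_{u'}$ are equivalent for arbitrarily large $T$, the gauge transformations relating them are bounded in $H^2_{\rm loc}$, and a limit carries $u$ to $u'$. This proves injectivity.

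For surjectivity, let $w_n$ represent points of $M(Y_{T_n})$, where $T_n\to\infty$. It suffices to show that infinitely many of them lie in the image. Proposition \ref{decay} gives a vortex $v_n$ on the neck. Cut along the seam, and regard $w_n$ as a monopole for $\s_0$ on $W_{T_n}$, in temporal gauge on the ends. Then $v_n$ appears as two vortices $v_n^\pm$, matched by the isomorphism that closes the seam. Cut off $w_n-v_n^\pm$ as before to obtain a configuration $\tilde w_n$ on $W^*$ with
\[
\|\cF(\tilde w_n)\|_{L^2_\delta}\le Ce^{-(\kappa-\delta)T_n}.
\]

The compactness argument of Section \ref{S5} applies to the $\tilde w_n$. After a change of gauge, a subsequence converges strongly to a monopole $u$. Its two limits are gauge equivalent, so we may take $u$ to be one of our chosen representatives. After further gauge transformations that tend to $1$ and are independent of $t$ on the ends, we have $v_n^+=v_n^-=v+\nu(k_n)$. The closing isomorphism now fixes an irreducible configuration, so it is the identity. Hence $w_n$ and $u_{T_n}$ live on the same bundle over $Y_{T_n}$.

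Lemma \ref{chart}(i) gives $\xi_n\in H^2_\delta$ with $e^{i\xi_n}\tilde w_n=u+\hat x_n$, where $G_u^*\hat x_n=0$ and $x_n\to0$ in $X^\Delta$. The map $x\mapsto\Phi_u(\hat x)$ on $X^\Delta$ vanishes at $0$ and has invertible derivative there. Therefore
\[
\|x_n\|_X\le C\|\Phi_u(\hat x_n)\|_{L^2_\delta}=C\|\cF(\tilde w_n)\|_{L^2_\delta}\le Ce^{-(\kappa-\delta)T_n}.
\]
Both $\tilde w_n$ and $u$ are temporal on the ends, so there $-\partial_t\xi_n$ is the $dt$-component of $x_n$. Integrating from infinity gives $\|\chi\xi_n\|_{H^1}\le C\|x_n\|_X$. The gauge transformation $e^{i(1-\chi)\xi_n}$ is defined on $Y_{T_n}$, and
\[
\|e^{i(1-\chi)\xi_n}w_n-u_{T_n}\|_{L^2(Y_{T_n})}\le C\sqrt{T_n}\,\|x_n\|_X+Ce^{-\kappa T_n}\le e^{-4\delta T_n}
\]
for large $n$. Lemma \ref{unique} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Fix a large $T$. By Proposition \ref{bijection}, the left side of \eqref{formula} is the sum of the Seiberg-Witten signs of the $w_u$. The right side is the sum of the local intersection numbers at the points $[u]\in M^\Delta$. We must show that the two signs differ by a factor independent of $u$.

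Consider the following invertible operators:
\[
\begin{array}{ll}
P_1=(\cH_u,\lambda):X\to L^2_\delta\oplus K_v,\qquad & P_5=\cH_{u_T}\Theta:X_T\to L^2(W_T),\\[2pt]
P_2=\cH_u:X^\Delta\to L^2_\delta, & P_6=\cH_{u_T}:H^1(Y_T)\to L^2(Y_T),\\[2pt]
P_3=\cH_{u_T}:X^\Delta\to L^2_\delta, & P_7=\cH_{w_u}:H^1(Y_T)\to L^2(Y_T).\\[2pt]
P_4=\cH_{u_T}:X_T\to L^2(W_T), &
\end{array}
\]
The definitions of $\lambda$, $X^\Delta$, $X_T$ and $\Theta$ make sense with $\cH_0$ and $B_0$ in place of the extended Hessian and $B$. So does the proof of Lemma \ref{wrap}(ii). Let $P_j^0$ be the resulting Fredholm operators. They do not depend on $u$, and each $P_j\oplus P_j^0$ is almost complex for the structure \eqref{cx}. Since $P_j$ is invertible, the complex orientation of $\det(P_j\oplus P_j^0)$ is an orientation $o_j(u)$ of the fixed line $\det P_j^0$.

For each $j<7$ there is an isomorphism $\det P_j^0\cong\det P_{j+1}^0$, independent of $u$, which carries $o_j(u)$ to $o_{j+1}(u)$:
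\begin{itemize}
\item For $j=1$ and $j=3$, apply (O2) to the complex linear surjections $\lambda$ and $x\mapsto J(\partial_t+B)x|_{|t|>T}$, taken on both summands.
\item For $j=2,4,6$, apply (O1) to the segment from $P_j\oplus P_j^0$ to $P_{j+1}\oplus P_{j+1}^0$. Its endpoints differ by a compact operator, and its first summand stays invertible by the estimates of the previous section.
\item For $j=5$, apply (O1) to $\Theta$, taken on both summands. This isomorphism is complex linear, because \eqref{cx} is translation invariant along the neck.
\end{itemize}
Orient the lines $\det P_j^0$ compatibly with these isomorphisms. The $o_j(u)$ then become signs, and $o_1(u)=o_7(u)$. It remains to identify these two, each up to a factor independent of $u$.

For $o_1(u)$, replace $\lambda$ by $r\lambda$ in both summands, with $0\le r\le1$. Since $\cH_u$ is onto, the family $(\cH_u,r\lambda)$ has the same determinant lines as the finite-dimensional family $r\lambda:T_{[u]}M\to K_v$. At $r=0$ the induced orientation comes from the orientation of $M$ in Section \ref{Sor} and the complex orientation of $K_v$. So $o_1(u)$ is the sign of the isomorphism $\lambda:T_{[u]}M\to K_v$. This is the local intersection number of $\partial_\infty$ with the diagonal.

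For $o_7(u)$, scale the spinor of $w_u$ to zero. This deforms $P_7\oplus P_7^0$, through almost complex operators, to $D_A\oplus(\cH_0\oplus\cH_0)$. The structure \eqref{cx} respects the latter splitting. Its complex orientation is thus the product of the complex orientation of $\det D_A$ with an orientation of $\det(\cH_0\oplus\cH_0)$ that depends neither on $u$ nor on the spin$^c$ structure. By the definition in Section \ref{S2}, $o_7(u)$ is the Seiberg-Witten sign of $w_u$.

Summing over $M^\Delta$ gives \eqref{formula} up to one overall sign, which the compatible choice of homology orientation makes positive.\qed

\begin{thebibliography}{Don99}

\bibitem[Ar]{Ar} N. Aronszajn. \textit{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order.} J. Math. Pures Appl. 36 (1957), 235--249.
\bibitem[APS]{APS} M. F. Atiyah, V. K. Patodi, and I. M. Singer. \textit{Spectral asymmetry and Riemannian geometry. I.} Math. Proc. Cambridge Philos. Soc. 77 (1975), 43--69.
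\bibitem[CLM]{CLM} S. Cappell, R. Lee, and E. Miller. \textit{Self-adjoint elliptic operators and manifold decompositions. I.} Comm. Pure Appl. Math. 49 (1996), 825--866.
\bibitem[Don99]{Don99} S. Donaldson. \textit{Topological field theories and formulae of Casson and Meng-Taubes.} Geom. Topol. Monogr. 2 (1999), 87--102.
\bibitem[Don02]{Don02} S. Donaldson. \textit{Floer homology groups in Yang-Mills theory.} Cambridge University Press, 2002.
\bibitem[Fr]{Fr} K. Fr\o yshov. \textit{The Seiberg-Witten equations and four-manifolds with boundary.} Math. Res. Lett. 3 (1996), 373--390.
\bibitem[GP]{GP} O. Garc\'ia-Prada. \textit{A direct existence proof for the vortex equations over a compact Riemann surface.} Bull. London Math. Soc. 26 (1994), 88--96.
\bibitem[KM]{KM} P. Kronheimer and T. Mrowka. \textit{Monopoles and three-manifolds.} Cambridge University Press, 2007.
\bibitem[Lee]{Lee} Y.-J. Lee. \textit{Morse theory and Seiberg-Witten moduli spaces of 3-dimensional cobordisms, I.} arXiv:2412.20710.
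\bibitem[Lim]{Lim} Y. Lim. \textit{Seiberg-Witten invariants for 3-manifolds in the case $b_1=0$ or $1$.} Pacific J. Math. 195 (2000), 179--204.
\bibitem[LM]{LM} R. Lockhart and R. McOwen. \textit{Elliptic differential operators on noncompact manifolds.} Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 12 (1985), 409--447.
\bibitem[Mark]{Mark} T. Mark. \textit{Torsion, TQFT, and Seiberg-Witten invariants of 3-manifolds.} Geom. Topol. 6 (2002), 27--58.
\bibitem[MS]{MS} D. McDuff and D. Salamon. \textit{$J$-holomorphic curves and symplectic topology.} Second edition, American Mathematical Society, 2012.
\bibitem[MT]{MT} G. Meng and C. Taubes. \textit{SW = Milnor torsion.} Math. Res. Lett. 3 (1996), 661--674.
\bibitem[MOY]{MOY} T. Mrowka, P. Ozsv\'ath, and B. Yu. \textit{Seiberg-Witten monopoles on Seifert fibered spaces.} Comm. Anal. Geom. 5 (1997), 685--791.
\bibitem[N12]{N1} T. Nguyen. \textit{The Seiberg-Witten equations on manifolds with boundary I.} Comm. Anal. Geom. 20 (2012), 565--676.
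\bibitem[N14]{N} T. Nguyen. \textit{Lagrangian correspondences and Donaldson's TQFT construction of the Seiberg-Witten invariants of 3-manifolds.} Algebr. Geom. Topol. 14 (2014), 863--923. arXiv:1111.3672.
\bibitem[Os]{Os} R. Osserman. \textit{On the inequality $\Delta u\ge f(u)$.} Pacific J. Math. 7 (1957), 1641--1647.
\bibitem[Wang]{Wang} D. Wang. \textit{Monopoles and Landau-Ginzburg models I.} arXiv:2004.06227.
\bibitem[Wit]{Wit} E. Witten. \textit{Monopoles and four-manifolds.} Math. Res. Lett. 1 (1994), 769--796.

\end{thebibliography}
\end{document}
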